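\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{itheorem}{Theorem}
\newtheorem{icorollary}[itheorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{passage}[theorem]{}
\theoremstyle{remark}
\newtheorem{question}[itheorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Kum}{Kum}\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\TS}{TS}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spin}{Spin}\DeclareMathOperator{\SL}{SL}
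\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\HH}{HH}\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cN}{\mathcal N}
\newcommand{\sP}{\mathsf P}\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}\newcommand{\sS}{\mathsf S}
\newcommand{\pp}{\mathsf p}\newcommand{\qq}{\mathsf q}
\newcommand{\Sn}{\mathrm S_n}\newcommand{\Db}{\mathbf D^{\mathrm b}}
\newcommand{\cHom}{\mathcal Hom}\newcommand{\kb}{\bar k}

\title[Generalized Kummer varieties over arbitrary fields]{Derived equivalences of generalized Kummer varieties over arbitrary fields}
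\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge3$, and let $A$ and $B$ be abelian surfaces over any field $k$ in which $n!$ is invertible. We prove that $\Kum^{n-1}(A)$ and $\Kum^{n-1}(B)$ are derived equivalent over $k$ if and only if there is a symplectic isomorphism $A\times A^\vee\to B\times B^\vee$ over $k$ whose component $A^\vee\to B^\vee$ has degree prime to $n$. The condition remains sufficient as soon as $n$ is invertible in $k$. In particular, Magni's theorem on dual abelian surfaces holds over all such fields and without a parity assumption.
\end{abstract}

\maketitle

\section*{Introduction}

Derived equivalent complex abelian surfaces have derived equivalent Hilbert schemes of points \cite{Plo07}. The situation is more delicate for the generalized Kummer variety $\Kum^{n-1}(A)$, the fiber over $0$ of the summation map $\Hilb^n(A)\to A$. Already the case of a surface and its dual is the subject of a question of Namikawa \cite{Nam02}. The variety $\Kum^{n-1}(A)$ is defined over the ground field $k$ of $A$, and it is smooth if $n$ is invertible in $k$. Our aim is to decide when two such varieties admit a $k$-linear derived equivalence, without assuming that $k$ is algebraically closed or of characteristic zero.

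The answer uses the language of derived equivalences of abelian varieties \cite{Orl02}. An isomorphism $f\colon A\times A^\vee\to B\times B^\vee$ is \emph{symplectic} if
\[
f=\begin{pmatrix}f_1&f_2\\f_3&f_4\end{pmatrix}\quad\text{has inverse}\quad\begin{pmatrix}f_4^\vee&-f_2^\vee\\-f_3^\vee&f_1^\vee\end{pmatrix}.
\]
Our starting point is the following result.

\begin{theorem*}[Magni \cite{Mag22}]
Let $k$ be algebraically closed of characteristic zero and let $n$ be odd. If $A$ has a polarization of exponent prime to $n$, then $\Kum^{n-1}(A)$ and $\Kum^{n-1}(A^\vee)$ are derived equivalent.
\end{theorem*}

Over the same fields and for all $n$, Yang \cite{Yan25} lifts to generalized Kummer varieties those equivalences $\Db(A)\simeq\Db(B)$ which intertwine the actions of $A^\vee[n]$ and $B^\vee[n]$. These lifts enter the proof of the D-equivalence conjecture for Kummer type \cite{DWZ26}. In the opposite direction, Frei and Honigs \cite{FH22} show over number fields that $\Kum^2(A)$ and $\Kum^2(A^\vee)$ can only be derived equivalent if $A[3]$ and $A^\vee[3]$ have isomorphic permutation representations. Examples where this fails are given in \cite{FHV23}. We prove the following criterion.

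\begin{itheorem}[Theorems \ref{thm:part1} and \ref{thm:part2}]\label{thm:main}
Let $n\ge3$, let $k$ be a field in which $n$ is invertible, and let $A,B$ be abelian surfaces over $k$. Consider the statements:
\begin{enumerate}
\item[(a)] There is a symplectic isomorphism $f\colon A\times A^\vee\to B\times B^\vee$ over $k$ such that $f_4$ is an isogeny of degree prime to $n$.
\item[(b)] There is a $k$-linear equivalence $\Db(\Kum^{n-1}(A))\simeq\Db(\Kum^{n-1}(B))$.
\end{enumerate}
Then \textup{(a)} implies \textup{(b)}. If $n!$ is invertible in $k$, then \textup{(a)} and \textup{(b)} are equivalent.
\end{itheorem}

The field may be finite or imperfect, and the surfaces may be supersingular. For dual surfaces we obtain a strengthening of Magni's theorem.

\begin{icorollary}\label{cor:dual}
Let $n\ge3$ be invertible in $k$. If there is a symmetric isogeny $A\to A^\vee$ over $k$ of exponent prime to $n$, then $\Kum^{n-1}(A)$ and $\Kum^{n-1}(A^\vee)$ are derived equivalent over $k$.
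\end{icorollary}

The converse sharpens the obstruction of Frei and Honigs. It also shows that an isogeny of degree prime to $n$ is necessary, as asked in the introduction of \cite{Mag22}.

\begin{icorollary}\label{cor:nec}
Let $n\ge3$ and let $n!$ be invertible in $k$. If \textup{(b)} holds, then $A$ and $B$ are related by a $k$-isogeny of degree prime to $n$, so $A[n]\simeq B[n]$ over $k$. If $\End_k(A)=\Z$, the hypothesis of Corollary \ref{cor:dual} is necessary.
\end{icorollary}

To explain the proof, put $m=n-1$, let $\Gamma_n\subset\Z^n$ be the lattice of vectors with sum zero, and let $\phi_0\colon\Gamma_n\to\Gamma_n^\vee$ be its standard form. Then $\Kum^m(A)$ resolves $T_A/\Sn$, where $T_A=A\otimes\Gamma_n$. Given (a), we construct in \S\ref{sec:kernel} an $\Sn$-equivariant kernel on $T_A\times T_B$ by splitting a box power along $T_A\times A\to A^n$. This idea is Yang's, and over algebraically closed fields of characteristic zero the implication (a)$\Rightarrow$(b) is essentially in \cite{Yan25}. We single out a canonical summand and show that it descends to $k$.

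If $n!$ is invertible, the McKay correspondence then gives (b). Otherwise we use, on the Hilbert schemes, the kernel that Markman \cite{Mar24} studies for K3 surfaces. This needs an integral form of Haiman's theorem \cite{Hai01}, which we prove in \S\ref{sec:procesi} and apply in \S\ref{sec:hilb}. The basis of paths used there is modelled on Webster's description of tilting bundles on Coulomb branches \cite{Web19}.

For the converse, Taelman's theorem \cite{Tae23} attaches an element of a group $\Spin_9$ to an equivalence over $\CC$. In \S\ref{sec:lattice} we bound this element by means of topological K-theory, as Beckmann \cite{Bec23} does for $\mathrm{K3}^{[n]}$-type. Odd cohomology is needed to fix a sign, which is analogous to the one in the monodromy group \cite{Mon16,Mar23}. In \S\ref{sec:lift} we modify an equivalence in characteristic $p$ so that it lifts to characteristic zero together with both abelian surfaces, in the spirit of Lieblich and Olsson \cite{LO15}. Strong approximation then produces $f$ over $k$ in \S\ref{sec:converse}.

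The lifting argument requires $p>n$, and we do not prove the converse for smaller $p$.

\begin{question}
Does (b) imply (a) in characteristic $p<n$ with $p\nmid n$?
\end{question}

\section{Procesi bundles over the integers}\label{sec:procesi}

In this section we provide the vector bundles which replace the McKay correspondence in small characteristic. We use the \emph{acyclicity lemma}: on a regular scheme, a complex $F_s\to\dots\to F_0$ of vector bundles is a resolution if it is one outside a closed set of codimension at least $s$.

\begin{passage}
Let $S$ be a smooth quasi-projective surface over a field or a Dedekind domain. Put $H=\Hilb^n(S)$, and let $\rho\colon H\to\Sym^nS$ and $\pi\colon S^n\to\Sym^nS$ be the natural maps. The fiber of $\rho$ over a cycle with $n-e$ distinct points has dimension $e$ \cite{Iar77}. Let $\tilde H$ be the normalization of $H$ in the function field of $S^n$, with its maps $\pp\colon\tilde H\to S^n$ and $\qq\colon\tilde H\to H$. For vector bundles $F$ on $S$ and $\cE$ on a product $S\times S'$ of two such surfaces, define reflexive sheaves
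\[
\sP(F)=(\qq_*\pp^*F^{\boxtimes n})^{\Sn},\quad
\sK(\cE)=\bigl((\qq\times\qq')_*(\pp\times\pp')^*\cE^{\boxtimes n}\bigr)^{\Sn},\quad
\TS^nF=(\pi_*F^{\boxtimes n})^{\Sn}.
\]
For a module, $\TS^n$ also denotes symmetric tensors. Put $P=\qq_*\cO$. Locally $\sP(F)$ is a sum of sheaves $P_\lambda=P^{\mathrm S_\lambda}$ for Young subgroups $\mathrm S_\lambda$.

Let $H_*\subset H$ be the locus with at least $n-1$ distinct points. Its complement has codimension at least two in every fiber. Over $H_*$ everything reduces to $n=2$, where $\tilde H$ is the universal subscheme. So there the $P_\lambda$ are locally free and commute with base change. Consequently, if they are locally free on $H$, they commute with base change on $H$. The same holds for $\sK(\cE)$, using the locus where one of the two subschemes is reduced. The statements below are \'etale local, so it suffices to prove them for trivial bundles on $S=\mathbb G_m\times\mathbb A^1$ over $\Z$.
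\end{passage}

\begin{proposition}\label{prop:free}
The sheaves $P_\lambda$ are locally free.
\end{proposition}

\begin{proof}
Let $x_i^{\pm1},y_i$ be the coordinates of $S^n$. Put $K=\Q(x,y)$, $C=\Z[y_1,\dots,y_n]$ and $\Delta=\prod_{i<j}(y_i-y_j)$. The group $\hat W=\Z^n\rtimes\Sn$ acts on $\R^n$, and on $K$ with $\nu\in\Z^n$ acting as multiplication by $x^\nu$. The components of $\Delta=0$ in $\tilde H$ are the strict transforms $D_{ij}$ of $y_i=y_j$ and the exceptional divisors $E_{ij}$. Both have uniformizer $t=t_{ij}=y_i-y_j$. Let $D,E\subset H$ be their images.

\emph{Step 1: a family of sheaves.} Let $u=(\eta,\vartheta)\in\R^n\times\R$ avoid the \emph{root walls} $\eta_i-\eta_j\in\Z$ and the \emph{weight walls} $\eta_i-\eta_j+\vartheta\in\Z$. For $i\ne j$ put
\[
m_{ij}=\lfloor\eta_i-\eta_j+\vartheta\rfloor,\qquad e=\tfrac12(m_{ij}+m_{ji}),\qquad\kappa=\tfrac12(m_{ij}-m_{ji}),
\]
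so that $|\eta_i-\eta_j-\kappa|<\frac12$. Let $Q_u\subset K$ be the reflexive sheaf on $H$ which equals $P$ where $\Delta\ne0$ and is defined along $D$ and $E$ by
\[
\ord_{E_{ij}}f\ge2e+1,\qquad\ord_{D_{ij}}f\ge e,\qquad\ord_{D_{ij}}(f+sf)\ge e+1\ \text{ if }\kappa\in\Z .
\]
Here $s\in\hat W$ is the reflection in $\eta_i-\eta_j=\kappa$. Then $Q_u$ is a $C$-module, $wQ_u=Q_{wu}$, and every morphism $Q_u\to Q_v$ is a finite sum $\sum\phi_ww$ with $\phi_w\in C[\Delta^{-1}]$.

If $u'$ arises from $u$ by crossing a weight wall which raises $m_{ij}$, then $tQ_u\subset Q_{u'}\subset Q_u$. Crossing a root wall with reflection $s$ does not change $Q_u$, and $t^{-1}(1+s)$ is an endomorphism of $Q_u$. At $E_{ij}$ this holds because $2e+1$ is odd and $s$ acts trivially on the residue field.

For generic $u,v$, compose the maps $t$, $1$ and $t^{-1}(1+s)$ along the segment from $u$ to $v$. This gives $b(v,u)\colon Q_u\to Q_v$ with
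\begin{equation}\label{eq:lead}
b(v,u)_1=\pm\prod_{i<j}t_{ij}^{\max(a,0)+\max(a',0)-l}.
\end{equation}
Here $a=m_{ij}(v)-m_{ij}(u)$, $a'=m_{ji}(v)-m_{ji}(u)$, and $l$ counts the root walls of the pair $\{i,j\}$ which are crossed. Every other $w$ occurring in $b(v,u)$ comes from folding the segment, so $|\eta(v)-w\eta(u)|<|\eta(v)-\eta(u)|$.

\emph{Step 2: a basis.} Take $u$ with $\vartheta<0$ small and $0<\eta_i<\frac12$, such that $|\eta_i-\eta_j|<|\vartheta|$ exactly when $i,j$ lie in one block of $\lambda$. Then $e=-1$ within a block and $e=-\frac12$ otherwise. Let $\Delta_\lambda$ be the product of the $t_{ij}$ within blocks. Comparing in codimension one gives
\[
Q_u=\Delta_\lambda^{-1}\,C\otimes_{C^{\mathrm S_\lambda}}P_\lambda\simeq P_\lambda^{\oplus|\mathrm S_\lambda|}.
\]
For $d\ge1$ let $v$ be generic and close to $u+(0,d)$. Then $Q_v=Q_u\otimes L^d$ with $L=\cO(-D-E)$. This line bundle is ample, since $\operatorname{div}\Delta^2=2D+E$ gives $L^2\simeq\cO(-E)\simeq\det(\cO^{[n]})^2$.

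We claim that the elements $b(v,wu)w$ form a $C$-basis of $\Hom(Q_u,Q_v)$. Given $\phi\ne0$, choose $w$ in its support with $|\eta(v)-w\eta(u)|$ maximal. Replacing $u$ by $wu$ and $\phi$ by $\phi w^{-1}$, assume $w=1$. By induction on this distance it suffices to show, for each pair $\{i,j\}$, that $\ord_t\phi_1$ is at least the exponent in \eqref{eq:lead}.

For each permutation $\tau\notin\{1,(i\,j)\}$ in turn, pick $h\notin\{i,j\}$ with $\tau(h)\ne h$ and replace $\phi$ by $\phi y_h-y_{\tau(h)}\phi$. This removes the terms lying over $\tau$ and preserves $\ord_t\phi_1$. Now $\phi$ commutes with $(\Delta/t)^2$, so the conditions at the other pairs can be ignored.

Write $\xi=\eta_i-\eta_j$. After exchanging $i,j$ and translating, we have $0<\xi(v)<1$, $l<\xi(u)<l+1$ and $\xi(v)<\xi(u)$. Hence $a'\ge0$. Choose $\nu\in\Z^n$ with $\xi(\nu)=l+1$ and put $z=x_j/x_i$. By maximality, the part of $\phi(t^cx^\nu)$ involving the monomials $x^\nu z^{\Z}$ is $t^cx^\nu F(z)$, where $F$ is a polynomial of degree at most $l$ with $F(0)=\phi_1$. The conditions at $D_{ij}$ and $E_{ij}$ pass to this part.

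Taking $c=2e(u)+1$ gives $\ord_{E_{ij}}F\ge a+a'$. Expanding $F$ in powers of $1-z$, we get $\ord_t\phi_1\ge a+a'-l$.

Next take $c=m_{ji}(u)+l+1$. According as $\kappa(u)$ is $l$, $l+\frac12$ or $l+1$, this equals $e+1$, $e+\frac12$ or $e$. In the last case $e=-1$ and $(1+s)t^cx^\nu=0$. So $t^cx^\nu$ satisfies the conditions of $Q_u$ at $D_{ij}$. The conditions of $Q_v$ then give $c+\ord_t\phi_1\ge m_{ji}(v)+1$; for $\kappa(v)=0$ one uses that $sx^\nu=x^\nu z^{l+1}$ does not occur. Thus $\ord_t\phi_1\ge a'-l$, and the claim follows.

\emph{Step 3: depth.} By Step 2 the sheaf $\mathcal End(P_\lambda)$ is flat over $C^{\Sn}$. Suppose that $P_\lambda$ is not locally free, and let $M$ be its stalk at a generic point of the non-free locus. This point is not in $H_*$, and it has positive characteristic by \cite{Hai01}. So its image in $\Spec C^{\Sn}$ has height at least $3$, and $\End(M)$ has depth at least $3$. A presentation of $M$ gives an exact sequence
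\[
0\to\End(M)\to M^{r}\to M^{r'}\to M'\to0\qquad\text{with}\qquad\Ext^1(M,M)\subset M'.
\]
As $M$ has depth at least $2$, the module $M'$ has positive depth. Hence the finite length module $\Ext^1(M,M)$ vanishes. Over a regular local ring this forces $M$ to be free \cite{Jot75}, a contradiction.
\end{proof}

\begin{passage}
Let $U=\Z^n$ and let $\sS=\TS^n\End(U)$ be the Schur algebra. On trivial bundles $\sP$ is a strict polynomial functor, and so is each fiber $\sP_x$. We use the following facts over a field \cite{Don98,Tot97}. Schur algebras have finite global dimension. Functors with a Weyl filtration are stable under tensor products and under $F\mapsto F(U'\otimes-)$, and higher $\Tor^{\sS}$ between them vanishes. A functor $F$ has a Weyl filtration if and only if $\Tor^{\sS}_{>0}(\bigwedge^\lambda,F)=0$ for all tensor products $\bigwedge^\lambda$ of exterior powers. Finally, already over $\Z$, the functor $\bigwedge^\lambda$ has a projective resolution by sums of tensor products of divided powers. It ends in the $n$-th tensor power, and its length is $n$ minus the number of parts of $\lambda$.
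\end{passage}

\begin{proposition}\label{prop:K}
The sheaf $\sK(\cE)$ is locally free. For $\cE=U'\otimes\cO$, contraction induces an isomorphism $\sP'(U^\vee\otimes U')\otimes^{\mathbf L}_{\sS}\sP(U)\simeq\sK(\cE)$, where $\sP'$ belongs to $S'$.
\end{proposition}

\begin{proof}
Work over $\Z_{(p)}$. We first show that every $\sP_x$ has a Weyl filtration. If $x$ is disconnected, $\sP_x$ is the tensor product of the functors of its components. By induction on $n$, the assertion therefore holds outside the punctual locus $Z$ of the special fiber, which has codimension $n$.

Antisymmetrizing products defines a pairing $P\otimes P\to N$ with values in a line bundle. It is perfect on $H_*$, hence everywhere. Tensoring the resolution of $\bigwedge^\lambda$ with $\sP(U)$ gives a complex of sums of bundles $P_\mu$ ending in $P$. Its cokernel is the quotient of $P$ by the invariants of the simple transpositions in $\mathrm S_\lambda$. We may thus augment it by $P\to P_\lambda^\vee\otimes N$.

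Outside $Z$ the complex resolves a vector bundle. The map from this bundle to $P_\lambda^\vee\otimes N$ is an isomorphism over $\Q$ and at reduced subschemes, hence in codimension one. So the augmented complex is exact outside $Z$. Its length is at most $n$, so it is a resolution of a sheaf supported on $Z$. If the length is less than $n$, this sheaf vanishes by the Auslander--Buchsbaum formula. Otherwise $\lambda=(n)$, and it vanishes because $\cO\subset P$ is a subbundle. Thus the complex is exact on all fibers, and the $\sP_x$ have Weyl filtrations.

It follows that the derived tensor product in the statement is a vector bundle. Where one of the two subschemes is reduced, its functor is \'etale locally the $n$-th tensor power, so contraction is an isomorphism there. The remaining locus has codimension two.
\end{proof}

\begin{proposition}\label{prop:van}
We have $\mathbf R\rho_*\cHom(\sP(F),\sP(F'))=\TS^n\cHom(F,F')$.
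\end{proposition}

\begin{proof}
Over the open set $\Sym^n\mathbb A^1\times\mathbb A^n\subset\Hilb^n(\mathbb A^2)$ of subschemes which embed into the $y$-axis, $\tilde H$ is $\mathbb A^n\times\mathbb A^n$. So Proposition \ref{prop:K} shows that $\Z[y,y']^{\mathrm S_\lambda}$ is flat over $\Z[y]^{\Sn}\otimes\Z[y']^{\Sn}$. Hence the right-hand side is a Cohen--Macaulay sheaf. It agrees with $\rho_*\cHom$ in codimension one, hence everywhere.

The higher direct images vanish over $\Q$ by \cite{BKR01,Hai01}. Let $z$ be a generic point of the union of their supports, with $n-e$ distinct points. Then $e\ge1$, and $h=\dim\cO_z\ge2e+1$. The fiber over $z$ has codimension $h-e$, so the local cohomology of $\mathbf R\rho_*\cHom$ at $z$ vanishes in degrees below $h-e$. That of $\rho_*\cHom$ vanishes in degrees below $h$. Hence $(R^i\rho_*\cHom)_z=0$ for $0<i<h-e$. It also vanishes for $i>e$, a contradiction.
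\end{proof}

\begin{remark}\label{rmk:mckay}
If $n!$ is invertible, Proposition \ref{prop:van} says that $(\qq_*\mathbf L\pp^*)^{\Sn}$ is fully faithful. Restricting to the fiber of the summation map, whose canonical bundle is trivial, recovers the McKay equivalence $\Db_{\Sn}(T_A)\simeq\Db(\Kum^m(A))$, cf.\ \cite{BKR01,Gro14,Kru18}.
\end{remark}

\section{Derived equivalences of Hilbert schemes}\label{sec:hilb}

In this section we extend Ploog's theorem for abelian surfaces to all characteristics. The criterion below is a variant of the argument in \cite[\S6]{BKR01}.

\begin{lemma}\label{lem:crit}
Let $X,Y$ be smooth and projective over an algebraically closed field or a discrete valuation ring, with geometrically connected $d$-dimensional fibers and trivial canonical bundles. For a vector bundle $\cK$ on $X\times Y$ put $\cQ=\mathbf R\pr_{12*}\cHom(\pr_{13}^*\cK,\pr_{23}^*\cK)[d]$. Suppose that the support of $\cQ$ has codimension at least $d$, and that at its points of codimension $d$ the sheaf $\mathcal H^0(\cQ)$ is a line bundle on the diagonal. Then $\cK$ induces an equivalence on each fiber.

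Over a field, the last condition holds on $X^\circ\times X^\circ$ if the bundles $\cK_x$, for $x$ in an open set $X^\circ$, are simple, admit no nonzero maps to each other, and have injective Kodaira--Spencer maps.
\end{lemma}

\begin{proof}
Locally $\cQ$ is a complex of vector bundles of length $d$. By the acyclicity lemma it is a Cohen--Macaulay sheaf of pure codimension $d$. So it is killed by the ideal of the diagonal and is a line bundle there. It is the kernel of the transform followed by its left adjoint, and the counit $\cQ\to\cO_\Delta$ is nonzero at every point. Thus the transform is fully faithful, and an equivalence since the canonical bundles are trivial.

The fiber of $\mathcal H^0(\cQ)$ at $(x,x')$ is $\Hom(\cK_{x'},\cK_x)^\vee$. Under the final hypotheses this sheaf is therefore cyclic and supported on the diagonal. The same formula over the dual numbers shows that its scheme-theoretic support has the tangent spaces of the diagonal.
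\end{proof}

\begin{theorem}\label{thm:hilb}
Let $A,B$ be abelian surfaces over an algebraically closed field. If a semi-homogeneous bundle $\cE$ on $A\times B$ induces an equivalence, then $\sK(\cE)$ induces an equivalence $\Db(\Hilb^nA)\simeq\Db(\Hilb^nB)$.
\end{theorem}

\begin{proof}
In characteristic zero $\sK(\cE)$ is the kernel of the equivalence given by $\cE^{\boxtimes n}$, composed with two McKay equivalences \cite{Plo07,Kru18}. So assume that the characteristic is positive.

\emph{Step 1: $\sK(\cE)_x$ and $\sK(\cE)_{x'}$ are orthogonal if $\rho(x)\ne\rho(x')$.} Let $\Spec C\subset A$ be an open set containing the points $a_i$ of $x$ and $x'$. Let $\cE'$ be the direct image on $B$ of $\cE|_{\Spec C\times B}$. The algebra $R=\TS^n(C\otimes\End U)$ acts on $\sP_x(U)$, and from the right on $\cN=\sP(U^\vee\otimes\cE')$. Restriction to the $a_i$ gives a quotient $\bar R=\prod_\mu\bar R_\mu$ of $R$, indexed by the effective cycles $\mu$ of degree $n$ on these points. Each $\bar R_\mu$ is a tensor product of Schur algebras. The natural maps
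\[
\cN\otimes^{\mathbf L}_R\sP_x(U)\to\sK(\cE)_x,\qquad
\cN\otimes^{\mathbf L}_R\bar R\to\sP\Bigl(U^\vee\otimes\bigoplus_i\cE_{a_i}\Bigr)=:\bigoplus_\mu\cN_\mu
\]
are isomorphisms. Indeed, this can be checked over $\Hilb^n(B')$ for affine open $B'\subset B$, where $\cE$ is a retract of a trivial bundle. For $\cE=U'\otimes\cO$ we have $\cN=\sP(U^\vee\otimes U')\otimes_{\sS}R$ with $R$ and $\bar R$ projective over $\sS$, and Proposition \ref{prop:K} applies.

For $\mu=\rho(x)$, the kernel of $R\to\bar R_\mu$ is nilpotent modulo the maximal ideal of $\mu$, by the Artin--Rees lemma. So the composition factors of $\sP_x(U)$ are $\bar R_\mu$-modules, and $\sK(\cE)_x$ lies in the thick subcategory generated by $\cN_\mu$.

Let $\mu\ne\mu'$. By Proposition \ref{prop:van}, $\mathbf R\Hom(\cN_\mu,\cN_{\mu'})$ is a sum of tensor products, each with a factor $\mathbf R\Gamma(\Sym^cB,\TS^cG)$. Here $c>0$, and $G$ is a sum of copies of $\cHom(\cE_{a_i},\cE_{a_j})$ with $i\ne j$, so $\mathbf R\Gamma(G)=0$. Choose a finite affine cover of $B$ such that any $c$ points lie in one member, and let $G^\bullet$ be the cosimplicial \v Cech resolution. Over each member $G\to G^\bullet$ is a cosimplicial homotopy equivalence, so $\TS^cG^\bullet$ is an acyclic resolution of $\TS^cG$. Its sections are $\TS^c\Gamma(G^\bullet)$. This is contractible, because $\Gamma(G^\bullet)$ is contractible by the Dold--Kan correspondence.

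\emph{Step 2: lifting.} Twisting $\cE$ by line bundles from $A$ or $B$ only twists $\sK(\cE)$ by line bundles from the factors. Let $r=\rk\cE$. Some object has Euler pairing $1$ with the bundles $\cE_b$ on $A$. So after a twist we may assume that $\gcd(r,\chi(\cE_b))=1$ and that $\det\cE_b$ is ample.

Lift $A$ with this polarization to a complete discrete valuation ring of mixed characteristic \cite{NO80}. The $\cE_b$ are Gieseker stable \cite[\S6]{Muk78}, and their relative moduli space is projective and fine \cite{Lan04}. It is smooth along the component $B$ of its special fiber, because the trace on $\Ext^2(\cE_b,\cE_b)$ is bijective and determinants lift. Hence $B$ and a twist of $\cE$ lift. The lift is an equivalence on the generic fiber, this being an open condition.

Now form $\sK$ over the valuation ring. On the generic fiber $\cQ$ is a line bundle on the diagonal. By Step 1, on the special fiber it is supported on $\Hilb^nA\times_{\Sym^nA}\Hilb^nA$. This set has dimension $2n$, hence codimension $2n+1$ in the total space. So Lemma \ref{lem:crit} applies.
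\end{proof}

\section{Equivariant semi-homogeneous kernels and their descent}\label{sec:kernel}

In this section we prove that (a) implies (b). We only assume that $n$ is invertible in $k$.

\begin{passage}\label{par:mukai}
Let $M$ be an abelian variety over $\kb$ and $\mu\in\NS(M)_\Q$. Let $\Phi_\mu\subset M\times M^\vee$ be the graph of $\mu$ and put $\Sigma_\mu=\Phi_\mu\cap M^\vee$. Mukai \cite[\S\S6--7]{Muk78} shows the following in every characteristic. Simple semi-homogeneous bundles of slope $\mu$ exist, are unique up to $\Pic^0(M)$, and have smooth moduli. Their scheme-theoretic stabilizer in $M\times M^\vee$ is $\Phi_\mu$. The degrees of the two projections of $\Phi_\mu$ are $\rk^2$ and $\chi^2$. Non-isomorphic such bundles are orthogonal.

Let $f$ be a symplectic isomorphism for abelian varieties $A,B$ of any dimension, with $f_2$ an isogeny. Orlov \cite[\S4]{Orl02} considers on $A\times B$ the slope
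\[
\mu_f=\begin{pmatrix}f_2^{-1}f_1&-f_2^{-1}\\-(f_2^{-1})^\vee&f_4f_2^{-1}\end{pmatrix}.
\]
Up to signs $\Phi_{\mu_f}$ is the graph of $f$, so $\Sigma_{\mu_f}\simeq\ker f_2$. He shows that a simple semi-homogeneous bundle $\cE$ of slope $\mu_f$ induces an equivalence. This is true in every characteristic. Indeed, the $\cE_a$ have slope $f_4f_2^{-1}$, with graph $f(A^\vee)$, so they have minimal rank and are simple. The map $a\mapsto\cE_a$ is $f$-equivariant, with stabilizers $A^\vee$ and $f(A^\vee)$, so it is a monomorphism. Now Lemma \ref{lem:crit} applies.
\end{passage}

\begin{lemma}\label{lem:norm}
Condition \textup{(a)} holds if and only if there is a symplectic isomorphism over $k$ with $f_2$ divisible by $n^2$. One can then also arrange that $f_2$ is an isogeny. In particular, \textup{(a)} is an equivalence relation.
\end{lemma}

\begin{proof}
If $n$ divides $f_2$, then $f_1^\vee f_4-f_3^\vee f_2=1$ shows that $f_4$ is injective on $n$-torsion. Conversely, given (a), choose $N\equiv1\bmod n^2$ divisible by $\deg f_4$, and a polarization $\psi$ of $B^\vee$. The homomorphism $s=-Nf_2f_4^{-1}+jn^2\psi$ is symmetric. Composing $f$ with $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ replaces $f_2$ by $(1-N)f_2+jn^2\psi f_4$, which is an isogeny for $j\gg0$.
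\end{proof}

\begin{proposition}\label{prop:E0}
Let $f$ be a symplectic isomorphism for abelian surfaces $A,B$ over $k$, such that $f_2$ is an isogeny divisible by $n^2$. Let $\cE$ be a bundle over $\kb$ as in \ref{par:mukai}. Then $\cE^{\boxtimes n}|_{T_A\times T_B}$ has an $\Sn$-equivariant direct summand $\cE_0$ which induces an equivalence $\Db(T_A)\simeq\Db(T_B)$ and descends to $k$ as an equivariant bundle.
\end{proposition}

\begin{proof}
Put $M=A\times B$, $\mu=\mu_f$ and $r=\rk\cE$. Consider the \'etale isogeny $\nu\colon(M\otimes\Gamma_n)\times M\to M^n$ given by $((z_i),z)\mapsto(z_i+z)$. The kernel of $\nu^\vee$ consists of the $L^{\boxtimes n}$ with $L\in M^\vee[n]$, so
\[
\End(\nu^*\cE^{\boxtimes n})=\bigoplus_{L\in G}\Hom(\cE,\cE\otimes L)^{\otimes n},\qquad G=\Sigma_\mu[n]\simeq A^\vee[n].
\]
Rigidify each $L$ at the origin and choose $\psi_L\colon\cE\to\cE\otimes L$ with $\psi_L^n=1$. These maps commute, since $G=n\Sigma_\mu[n^2]$. They are unique up to $n$-th roots of unity, so the $\psi_L^{\boxtimes n}$ are canonical. The latter commute with $\Sn$ and identify the endomorphism algebra with $\kb[G]$.

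Hence the $G$-invariant summand of $\nu^*\cE^{\boxtimes n}$ is simple and $\Sn$-equivariant. It is semi-homogeneous of slope $(\mu\otimes\phi_0)\oplus n\mu$, so it equals $\cE_0\boxtimes\cE_1$ with simple semi-homogeneous factors. As $\cE_1$ is simple, the equivariant structure comes from a unique one on $\cE_0$. The slopes of $\cE_0$ and $\cE_1$ belong to the symplectic isomorphisms
\[
\begin{pmatrix}f_1\otimes1&f_2\otimes\phi_0^{-1}\\f_3\otimes\phi_0&f_4\otimes1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}f_1&f_2/n\\nf_3&f_4\end{pmatrix}.
\]
The first is integral because $n\phi_0^{-1}$ is. So $\cE_0$ induces an equivalence, and $\rk\cE_1=r/n^2$.

By smoothness of the moduli we can choose $\cE$ over the separable closure of $k$. Then $\cE_0$ is defined there too, as the unique indecomposable summand of $(\cE^{\boxtimes n}|_{M\otimes\Gamma_n})^G$. This equivariant bundle does not change when $\cE$ is twisted by $\Pic^0(M)$. So the class of $\cE_0$ is Galois invariant, and the obstruction to descent is an element $o\in\operatorname{Br}(k)$.

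The class $o$ is killed by the dimension of every vector space which is attached to $\cE_0$ compatibly with Galois and on which scalars act with weight one. First, $o$ is therefore killed by $\chi(\cE_0|_{0\times T_B})$, whose square $(\deg f_4)^m$ is prime to $n$.

Second, the simple $\Sn$-modules are defined over the prime field and have integral (Brauer) characters. So $o$ is killed by their multiplicities in the fiber $\cE_0|_0$, and hence by the character of an $n$-cycle $c$ on this fiber. On $(\cE|_0)^{\otimes n}$ the element $c\,\psi_L^{\otimes n}$ has the character of $\psi_L^n=1$ on $\cE|_0$, which is $r$. Averaging over $G$, we see that $c$ has character $r/\rk\cE_1=n^2$ on $\cE_0|_0$. Thus $o=0$.
\end{proof}

\begin{theorem}[Main Theorem \ref{thm:main}, Part 1]\label{thm:part1}
In the situation of Proposition \ref{prop:E0}, put $X=\Kum^m(A)$ and $Y=\Kum^m(B)$. Then $\cK=((\qq\times\qq)_*(\pp\times\pp)^*\cE_0)^{\Sn}$ is a vector bundle of rank $n!\,\rk\cE_0$ on $X\times Y$ and induces a $k$-linear equivalence. Hence \textup{(a)} implies \textup{(b)}.
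\end{theorem}

\begin{proof}
We may check this over $\kb$. The maps $X\times A\to\Hilb^nA$ and $Y\times B\to\Hilb^nB$ are \'etale, and $\cK\boxtimes\cE_1$ is a summand of the pull-back of $\sK=\sK(\cE)$. So $\cK$ is locally free and a summand of $\sK|_{X\times Y}$.

Let $\Sigma\colon\Hilb^nB\to B$ be the summation map, and let $x,x'\in X$ not be translates of each other. For each $L\in\Pic^0(B)$ we have $\sK_{x'}\otimes\Sigma^*L\simeq\sK_{x'+a}$ for some $a\in A$, because the graph of $f$ stabilizes $\cE$. By Theorem \ref{thm:hilb}, the complex $\mathbf R\Sigma_*\cHom(\sK_x,\sK_{x'})$ therefore has zero Fourier transform, so it vanishes. By base change $\cK_x$ and $\cK_{x'}$ are orthogonal. Thus the complex $\cQ$ of Lemma \ref{lem:crit} is supported on the graphs of the translations by $A[n]$.

Let $X^\circ$ and $Y^\circ$ be the loci of reduced subschemes. For $x\in X^\circ$, the pull-back of $\cK_x|_{Y^\circ}$ to $T_B$ is the equivariant bundle $\bigoplus_{z\mapsto x}\cE_{0,z}$, restricted to an open set with complement of codimension two. Morphisms extend across this complement, also over the dual numbers. As $\cE_0$ induces an equivalence, the final hypotheses of Lemma \ref{lem:crit} hold on $X^\circ$. The last assertion of the theorem follows from Lemma \ref{lem:norm}.
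\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dual}]
If $\lambda\colon A\to A^\vee$ is symmetric of exponent $e$ prime to $n$, then $\left(\begin{smallmatrix}0&-1\\1&e\lambda^{-1}\end{smallmatrix}\right)$ satisfies (a) for $B=A^\vee$.
\end{proof}

\section{Topological K-theory and the spin group}\label{sec:lattice}

In this section we work over $\CC$, with $n\ge3$ and $X=\Kum^m(A)$. We bound the cohomological action of a derived equivalence one prime at a time.

\begin{passage}\label{par:llv}
We have $H^2(X,\Z)=H^2(A,\Z)\oplus\Z\delta$, where $2\delta$ is the exceptional divisor and $(\delta,\delta)=-2n$. Put
\[
\Lambda=\Z\alpha\oplus H^2(A,\Z)\oplus\Z\beta,\qquad V=\Lambda_\Q\oplus\Q\delta,\qquad Q(v)=\tfrac12(v,v),
\]
where $\alpha,\beta$ are isotropic and orthogonal to $H^2(X)$, with $(\alpha,\beta)=-1$. In Clifford algebras we use $v^2=Q(v)$. By \cite{LL97,Ver96}, $\Spin(V)$ acts on $H^*(X,\Q)$ preserving the Mukai pairing. For $\lambda\in H^2(X)$, the Lie algebra element $\beta\lambda$ acts as cup product with $\lambda$, and $e^\lambda\alpha=\alpha+\lambda+Q(\lambda)\beta$. The Hodge structure is given by a circle in $\Spin(H^2(A))=\SL(H^1(A))=\SL_4$.

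The Chern character of the universal subscheme induces an isomorphism
\begin{equation}\label{eq:h3}
H^1(A,\Q)(-1)\oplus H^3(A,\Q)\simeq H^3(X,\Q),
\end{equation}
which is $x\mapsto\sum\pr_i^*x$ on $H^3(A)$ \cite{OGr21,Mar23}. It respects Hodge structures for every complex structure on the torus, so it is $\SL_4$-equivariant. Hence $H^3(X)$ is the spin representation of $\Spin(H^2(X))$. We identify it with the subspace annihilated by $\alpha$ in the $16$-dimensional spin representation $\mathbb S$ of $\Spin(V)$.

Let $SH$ be the subalgebra generated by $H^2(X)$, and put $OH=SH\cdot H^3(X)$. These are irreducible representations of multiplicity one, the Cartan components of $\Sym^mV$ and $\Sym^{m-2}V\otimes\mathbb S$. So there are equivariant polynomial maps $\theta(v)\in SH$ and $\theta(v,s)\in OH$, defined for isotropic $v$ annihilating $s\in\mathbb S$. We normalize them by $\theta(\alpha)=m!$ and $\theta(\alpha,\gamma)=(m-2)!\,\gamma$. Apply $e^{t\lambda}$, take leading terms in $t$, and use the Fujiki relation $m!\int\lambda^{2m}=n\,(2m)!\,Q(\lambda)^m$. This gives
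\[
\theta(\beta)=n[\mathrm{pt}],\qquad\theta(\lambda)=\lambda^m,\qquad\theta(\lambda,\gamma)=\lambda^{m-2}\gamma
\]
for isotropic $\lambda\in H^2(X)$ annihilating $\gamma\in H^3(X)$.
\end{passage}

\begin{passage}\label{par:g}
Let $\sL\subset H^*(X,\Q)$ be the image of $K^*_{\mathrm{top}}(X)$ under $\mathsf v(\xi)=\ch(\xi)\sqrt{\td}\,e^{\delta/2}$. Then $\int xy\in\Z$ for $x,y\in\sL$. For a prime $\ell$, let $G_\ell\subset\Spin(V)(\Q_\ell)$ be the stabilizer of $(\sL\cap SH)\otimes\Z_\ell$ and $(\sL\cap OH)\otimes\Z_\ell$. It contains the group $G_\ell^0$ generated by $\SL_4(\Z_\ell)$ and the $e^\lambda$ with $\lambda\in H^2(A,\Z_\ell)$, because $\SL_4(\Z)$ acts on $SH$ and $OH$ by monodromy.

Let $\Phi\colon\Db(X)\to\Db(\Kum^m(B))$ be an equivalence. Identify the cohomology of the two varieties by deforming the torus $A$ to $B$. The cohomological transform $\Phi^H$, written in terms of $\mathsf v$, preserves $\sL$ \cite[\S2]{AT14}. By \cite[Thm.~A]{Tae23} it normalizes the Lie algebra $\mathfrak{so}(V)$, all of whose automorphisms over $\bar\Q$ are inner. So on $OH$ it is a scalar multiple of an element $g\in\Spin(V)(\bar\Q)$. The scalar is $\pm1$ since the Mukai pairing is preserved, and we absorb it into $g$. As $OH$ is faithful, $g$ is rational. Likewise $\Phi^H=\pm g$ on $SH$. Thus $g\in G_\ell$ for all $\ell$, and the kernel of $\Phi$ has rank
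\begin{equation}\label{eq:rank}
\pm\frac{m!}{n}(g\beta,\beta)^m .
\end{equation}
\end{passage}

Fix an oriented basis $e_1,\dots,e_4$ of $H^1(A,\Z)$ and write $e_{12}=e_1e_2$ and so on. Let $\gamma_0\in H^3(X)$ be the image of $e_{123}$. The weight spaces of $\mathbb S$ are lines, so there is a unique multiple $\gamma_1\in H^3(X)$ of the image of $e_2$ with
\begin{equation}\label{eq:gamma}
\beta\delta\cdot\gamma_0=\beta e_{13}\cdot\gamma_1\quad\text{in }\mathbb S.
\end{equation}
Let $\sigma\colon\mathbb S\to\Q$ be the coefficient of $\gamma_1$ in a basis of weight vectors.

\begin{proposition}\label{prop:low}
The lattice $\sL$ contains $n\theta(\alpha)$, $\theta(e_{12})$, $\theta(\beta)/n$ and $\theta(e_{12},\gamma_0)$.
\end{proposition}

\begin{proof}
The functor $\qq_*\mathbf L\pp^*$ acts on topological K-theory. The induced map $H^*(T_A,\Q)\to H^*(X,\Q)$ is $\Sn$-invariant. It is linear over $H^*(T_A/\Sn,\Q)$, because the kernel is supported on the fiber product. Hence it sends $c$ to $\frac1{n!}\mathsf v(P)\sum_\tau\tau^*c$.

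The autoequivalence of Theorem \ref{thm:part1} for $B=A$ sends a general point to $\qq_*\pp^*F$, where $F$ is semi-homogeneous of slope $\mu\otimes\phi_0$ with $\mu\in H^2(A,\Q)$. By \ref{par:g}, $\mathsf v(P)e^\mu$ is thus proportional to some $\theta(v)$ of nonzero rank, that is, to an exponential. Since $\qq$ has $n!/2$ simple ramification points over a general point of the exceptional divisor, $c_1(P)=-n!\,\delta/2$. So $\mathsf v(P)=n!$.

The Chern character of a torus has the integral cohomology as its image. Hence $\sL$ contains $\sum_\tau\tau^*c$ for every $c\in H^*(T_A,\Z)$. Take for $c$ the classes
\[
1,\qquad\prod_{i\ge2}\pr_i^*e_{12},\qquad[\mathrm{pt}],\qquad-\pr_1^*e_1\,\pr_2^*e_2\,\pr_1^*e_3\prod_{i\ge4}\pr_i^*e_{12}.
\]
Their sums are the four classes in the statement. For the last one, use $\sum_i\pr_i^*e_2=0$.
\end{proof}

\begin{proposition}\label{prop:test}
Let $j\in\Z$. Each of the functions
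\[
n(v,\alpha-\tfrac12\delta)^m,\qquad(v,e_{34}-\tfrac12\delta-j\beta)^m,\qquad(v,e_{34}-\tfrac m{2n}\delta-j\beta)^{m-2}\sigma(s)
\]
has the form $\int\theta(v)\,y$, respectively $\int\theta(v,s)\,y$, for some $y\in\sL$.
\end{proposition}

\begin{proof}
It suffices to check this for $(v,s)=e^\lambda(\alpha,\gamma)$. The first function comes from $y=\pm\mathsf v(\cO)$, by the formula $m!\int e^\lambda\sqrt{\td}=n(Q(\lambda)+n/4)^m$ of \cite{Nie03}.

For the others we may deform to a product $A=C\times C'$ of elliptic curves, with $e_1,e_2\in H^1(C)$. On $\Sym^cC$ let $\eta$ be the class of the divisors containing a fixed point, and $\varphi$ the class of a fiber of the sum map. Then $\eta^c=\eta^{c-1}\varphi=1$ and $\varphi^2=0$. Both $c_1$ and half the diagonal equal $c\eta-\varphi$.

Let $i\colon Z\to X$ be one of the following two Lagrangian submanifolds. The first is the space $\mathbb P^m$ of subschemes of $C\times0$ with sum zero. The second is $\Sym^m(C\times a)$ for a point $a\in C'\setminus C'[n]$, where the last point is determined by the sum. In both cases $c_1(Z)=\delta|_Z$. Riemann--Roch gives $\mathsf v(i_*\xi)=i_*(\ch(\xi)e^\delta)$, so $i_*\ch(\xi)\in\sL$ for all $\xi\in K^*_{\mathrm{top}}(Z)$.

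On $\mathbb P^m$ the class $\lambda$ has degree $(\lambda,e_{34}-\delta/2)$. So $y=i_*e^{j\eta}$ gives the second function.

On $Z=\Sym^mC$ we have $e_1\varphi=0$, and $\lambda\equiv(\lambda,e_{34}-\frac m{2n}\delta)\eta$ modulo $\varphi$. So $y=\pm i_*(e_1e^{j\eta})$ gives the third function, with $\sigma'(\gamma)=\int_Ze_1\eta^{m-2}\gamma$ in place of $\sigma(\gamma)$. By \eqref{eq:h3}, restriction $H^3(X)\to H^3(Z)$ factors $\SL_2$-equivariantly through $H^1(C)$. Hence $\sigma'$ is a multiple of $\sigma$, and it remains to show that $\sigma'(\gamma_1)=\pm1$.

The vector $e_{12}$ annihilates $\gamma_0,\gamma_1$ and is orthogonal to $\delta,e_{13}$. So \eqref{eq:gamma} yields
\[
e_{12}^{m-2}\,\delta\,\gamma_0=e_{12}^{m-2}\,e_{13}\,\gamma_1\quad\text{in }H^*(X).
\]
Let $a$ run through a loop on which $e_3$ restricts to a generator $\zeta$. On $Z\times S^1$ the classes $e_{12}$, $\delta$, $\gamma_0$, $e_{13}$ become $\eta+\varphi$, $m\eta-\varphi$, $(\eta-m\varphi)\zeta$, $ne_1\zeta$. The left side integrates to $m+m(m-2)-1-m^2=-n$, and the right side to $\pm n\sigma'(\gamma_1)$.
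\end{proof}

Write $\Lambda_\ell=\Lambda\otimes\Z_\ell$. For $\ell\nmid n$ put $U_\ell=\Spin(\Lambda_\ell)$. For $\ell\mid n$ let $U_\ell\subset\Spin(\Lambda_\ell)$ be the stabilizer of the line spanned by $\beta$ modulo $\ell$.

\begin{theorem}\label{thm:local}
Let $g\in G_\ell$, and let $N\subset V\otimes\Q_\ell$ be a nondegenerate subspace containing $\alpha,\beta,\delta$ and $g\delta$. Then $hg\in U_\ell$ for some $h\in\Spin(N)$.
\end{theorem}

\begin{proof}
Write $gx=g_0x+t(x)\delta$ for $x\in\Lambda_\ell$, and $g\delta=y+c\delta$, where $g_0x$ and $y$ are orthogonal to $\delta$. Then
\begin{equation}\label{eq:t}
nt(x)^2=Q(g_0x)-Q(x).
\end{equation}

\emph{Step 1: $g_0$ is integral.} Apply $g$ to the even classes of Proposition \ref{prop:low} and use the first two functions of Proposition \ref{prop:test}. Since $G_\ell$ contains $\SL_4(\Z_\ell)$, we may replace $e_{12}$ and $e_{34}$ by any primitive isotropic vectors of $H^2(A,\Z)$. The vectors in the second function then span $M=H^2(A,\Z)+\Z\frac\delta2+\Z\beta$. As $\ord_\ell n<m$, we obtain
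\[
(g\Lambda,M)\subset\Z_\ell,\qquad(gx,\alpha)\in\Z_\ell\ \text{ for }x\in H^2(A,\Z)+\Z\beta,\qquad n^2(g\alpha,\alpha-\tfrac\delta2)^m\in\Z_\ell .
\]
If $\ell\mid n$ we also get $(g\beta,M)\subset\ell\Z_\ell$, so
\begin{equation}\label{eq:level}
g_0\beta\in\Z_\ell\beta+\ell\Lambda_\ell .
\end{equation}
Only the entry $(g\alpha,\alpha)$ remains. It is integral if $2\ord_\ell n<m$, which leaves two cases.

Let $n=\ell=3$. Then $c_2(X)\in SH$ \cite{HT13}, so $\sqrt{\td}\,e^{\pm\delta/2}\in\sL\cap SH$. By the first function of Proposition \ref{prop:test}, these classes are the traceless parts of $\frac12w^2$ for $w=\alpha\pm\delta/2$. For two such vectors $w,w'$, the Mukai pairing of the image under $g$ of one class with the other is $\frac32((gw,w')^2-\frac14)$. Hence $(gw,w')\in\Z_3$, and so $(g\alpha,\alpha)\in\Z_3$.

Let $n=4$ and $\ell=2$. Then $(g\alpha,\alpha)\in\frac12\Z_2$, so \eqref{eq:t} gives $2t(x)\in\Z_2$. The same statement for $g^{-1}$ gives $y\in2\Lambda_2$, and then $c\in\Z_2$. Thus $\Lambda'=\Lambda_2\oplus\Z_2\frac\delta2$ satisfies $g\Lambda'\subset\Lambda'+\Z_2\frac\beta2$. As $Q(\delta/2)=-1$, the group $\Spin(\Lambda')$ is hyperspecial. By the Cartan decomposition, $\Lambda'$ has index $2^{\sum|a_i|}$ in $\Lambda'+g\Lambda'$ for some cocharacter $(a_i)$ of $\Spin_9$. Here $\sum a_i$ is even, so $g\Lambda'=\Lambda'$.

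\emph{Step 2: moving $\delta$ back.} By \eqref{eq:t} we have $|nt(x)^2|\le1$. Since $(y,x)=(\delta,g^{-1}x)$, the same bound for $g^{-1}$ gives $\|y\|^2\le|4n|$. So $t(x)y\in2\Lambda_\ell$. For at least one sign we have $|1\pm c|\ge|2|$. For such a sign, $z=g\delta\pm\delta$ has $Q(z)=-2n(1\pm c)\ne0$, and the reflection $R_z$ satisfies
\[
R_zg\delta=\mp\delta,\qquad R_zgx=g_0x\mp\frac{t(x)}{1\pm c}\,y .
\]
Hence $R_zg$ restricts to an isometry $g'$ of $\Lambda_\ell$.

If the upper sign is available, put $\bar h=R_\delta R_z$. When $\ell\mid n$, \eqref{eq:t} and \eqref{eq:level} give $|nt(\beta)^2|<1$, so $g'$ fixes the line of $\beta$ modulo $\ell$. If the lower sign is available and $\ell\nmid n$, put $\bar h=R_{\alpha+\beta}R_z$. In both cases $\bar h\in\SO(N)$ and $\bar hg\in\SO(\Lambda_\ell)$, so the spinor norm of $\bar h$ is a unit $u$. After composing with $\alpha\mapsto u\alpha$, $\beta\mapsto u^{-1}\beta$, the element $\bar h$ lifts to the required $h$.

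\emph{Step 3: the lower sign is not available if $\ell\mid n$.} Suppose that $|1-c|\ge|2|$. Then $g'$ has determinant $-1$. The annihilators of $\gamma_0$ and $\gamma_1$ in $\Lambda_\ell$ are
\[
F_0=\langle\alpha,e_{12},e_{13},e_{23}\rangle,\qquad F_1=\langle\alpha,e_{12},e_{23},e_{24}\rangle .
\]
They lie in opposite families of maximal isotropic subspaces, and $g'$ exchanges the families. Modulo $\ell$, the group $G_\ell^0$ is transitive on those members of each family which do not contain $\beta$, and these members have no common nonzero vector. So we can move $F_0$ by $G_\ell^0$ to avoid $g'^{-1}\beta$ modulo $\ell$, and then move its image to $F_1$. Multiplying $g$ on both sides by $G_\ell^0$ does not change $c$. We may therefore assume $g'F_0\equiv F_1\bmod\ell$.

Lift $g'$ to an odd unit $\tilde g$ of the Clifford algebra of $\Lambda_\ell$. Then $g=\varepsilon z\tilde g$ with $|\varepsilon^2Q(z)|=1$, where $z=y+(c-1)\delta$. The spinor $y\tilde g\gamma_0$ lies in the half-spin representation of $\gamma_0$, so $\sigma$ kills it. By \eqref{eq:gamma}, the spinor $\delta\tilde g\gamma_0$ is primitive in the half-spin lattice generated by $\gamma_1$. Its annihilator is $g'F_0$, so it is congruent to a unit multiple of $\gamma_1$. Hence
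\[
|\sigma(g\gamma_0)|^2=|\varepsilon(c-1)|^2=\Bigl|\frac{1-c}{2n}\Bigr|>1 .
\]

Choose a primitive $\lambda\in\langle e_{12},e_{13},e_{23}\rangle$ with $t(\lambda)=0$, so that $g\lambda=g'\lambda$. By Proposition \ref{prop:low} and the action of $\SL_3(\Z_\ell)$ on $e_1,e_2,e_3$, we have $\theta(\lambda,\gamma_0)\in\sL\otimes\Z_\ell$. By Proposition \ref{prop:test} and the action of $\SL_3(\Z_\ell)$ on $e_1,e_3,e_4$, we get
\[
(g\lambda,w)^{m-2}\sigma(g\gamma_0)\in\Z_\ell
\]
for all $w=w_0-\frac m{2n}\delta-j\beta$ with $w_0\in\langle e_{13},e_{14},e_{34}\rangle$ primitive. The differences of these $w$ span a lattice dual to $F_1$. So $|(g\lambda,w)|\ge1$ for one of them, a contradiction.
\end{proof}

\section{Lifting equivalences to characteristic zero}\label{sec:lift}

In this section $k$ has characteristic $p>n\ge3$, so $p\ge5$. We consider an equivalence $\Phi$ over $k$ from $X=\Kum^m(A)$ to $Y=\Kum^m(B)$, with kernel $\cP$. Cohomology, Picard groups and deformations refer to the varieties over $\kb$.

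\begin{passage}\label{par:ns}
We recall some facts on abelian surfaces \cite{Ogu79,GK01}. If $B$ is not supersingular, then $c_1\colon\NS(B)\otimes\kb\to H^1(B,\Omega^1)$ is injective, by the Newton--Hodge decomposition of $H^2_{\mathrm{crys}}$. Hence $B$ lifts to $W=W(\kb)$ with all its line bundles. If $B$ is supersingular, then $\NS(B)$ has rank $6$, and the kernel of $c_1$ on $\NS(B)/p$ has dimension at most $2$. The supersingular locus in any moduli space of polarized abelian surfaces has dimension at most one.

Restriction to $X^\circ$, the quotient of the free locus in $T_A$, shows that $\Pic(X)$ and $\NS(A)\oplus\Z\delta$ agree after tensoring with $\Z_{(p)}$. Moreover $H^*(X,\cO)=H^*(T_A,\cO)^{\Sn}$. So $H^1(X,\cO)=0$, and $H^2(X,\cO)=H^2(A,\cO)$ is spanned by a class $\beta$ with $\beta^m\ne0$. In particular, a class in $\NS(A)$ extends to a deformation of $A$ if and only if it extends to the induced deformation of $X$.
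\end{passage}

\begin{proposition}\label{prop:hh}
We have $\HH^1(X)=0$ and
\[
\HH^2(X)=\kb\alpha\oplus H^1(A,\Omega^1)\oplus\kb\delta\oplus\kb\beta ,
\]
where $\alpha$ is the Poisson bivector. The first order deformations of $A$ map isomorphically onto $H^1(A,\Omega^1)$. Give $\HH^2(X)$ the quadratic form of \ref{par:llv}. Then tensoring with a line bundle $L$ acts as $e^{\pm L}$. The class $t\alpha+x+s\beta$ acts on a skyscraper sheaf by $t\alpha$, and on $L$ by $o_L\beta$, where $o_L=s+(x,L)+tQ(L)$.
\end{proposition}

\begin{proof}
By Remark \ref{rmk:mckay}, $\HH^*(X)$ is the space of invariants in $\bigoplus_{\tau\in\Sn}\Ext^*(\cO_\Delta,\cO_{\operatorname{graph}\tau})$, computed on $T_A\times T_A$. The identity contributes the invariants of $\bigwedge^*(\kb^4\otimes\Gamma_n)$, of dimension $0$ in degree one and $6$ in degree two. A transposition has a connected fixed locus of codimension two, and all other fixed loci have codimension at least four. So $\HH^1=0$ and $\dim\HH^2\le7$.

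As $p$ is odd, the exponential of the Atiyah class gives
\[
\HH^2(X)=H^0(X,{\textstyle\bigwedge^2}\mathcal T)\oplus H^1(X,\mathcal T)\oplus H^2(X,\cO),
\]
and it describes the action on objects, cf.\ \cite{Tod09}. The invariant symplectic form of $T_A$ induces one on $X$, as one checks at a general point of the exceptional divisor. We use its inverse $\alpha$ to identify $\mathcal T$ with $\Omega^1$. The stated formulas then hold for the form $(x,x')\beta=\alpha\lrcorner(xx')$ on $H^1(X,\Omega^1)$.

On $H^1(A,\Omega^1)$ this is the intersection form, by a computation on $T_A$. In characteristic zero it is proportional to the Beauville--Bogomolov form. Lifting $A$ therefore shows that $\delta$ is orthogonal to $H^1(A,\Omega^1)$ and has square $-2n\ne0$. So the four summands are independent and fill $\HH^2(X)$. Deformations of $A$ preserve $\delta$, and they inject into $H^1(X,\mathcal T)$, as one sees over $X^\circ$. Hence they fill $\delta^\perp=H^1(A,\Omega^1)$.
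\end{proof}

\begin{lemma}\label{lem:rank}
Write $\Phi^{-1}(\beta)=t\alpha+x+s\beta$ in $\HH^2(X)$. Then $\rk\cP$ is prime to $p$ if and only if $t\ne0$. For a line bundle $L$, the rank of $\Phi(L)$ is prime to $p$ if and only if $s+(x,L)+tQ(L)\ne0$.
\end{lemma}

\begin{proof}
For a simple object $F$ on $Y$, the trace $\Ext^{2m}(F,F)\to H^{2m}(Y,\cO)$ is bijective and sends $\beta^m$ to $\rk(F)\beta^m$. So $\rk F$ is prime to $p$ exactly when $\beta^m$ acts nontrivially on $F$. Apply this to the images of a skyscraper sheaf and of $L$, noting that $\alpha^m\ne0$ since $p>m$.
\end{proof}

\begin{proposition}\label{prop:lift}
Suppose that $\rk\cP$ is prime to $p$. After twisting $\cP$ by line bundles defined over $k$, the triple $(A,B,\cP)_{\kb}$ arises by at most two specializations from such a triple in characteristic zero. Some polarization of $B$ defined over $k$ lifts as well.
\end{proposition}

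\begin{proof}
Twist $\cP$ so that the components of $\det\cP$ in $\NS(A)_\Q$ and $\NS(B)_\Q$ are ample. By \ref{par:ns}, multiples of them extend to every formal deformation of $(A,B,\cP)$. So such deformations are algebraizable \cite{Lie06}, and the kernel remains that of an equivalence.

We use the obstruction theory of \cite{Lie06,HT10}. The obstruction to extending $\cP$ lies in $\Ext^2(\cP,\cP)=\HH^2(X)$. Changing the deformation of $X$ changes it by the corresponding class in $H^1(X,\mathcal T)$. If a line bundle $L$ extends, then $o_L$ maps it to the obstruction of $\Phi(L)$.

Assume first that $B$ is not supersingular, and lift it to $W$ with all its line bundles. By Lemma \ref{lem:rank} and since $p\ge5$, there are three integers $j$, distinct modulo $p$, for which $F_j=\Phi(\cO(j\delta))$ has rank prime to $p$. The trace on the line $\Ext^2(F_j,F_j)$ is then injective, and $\det F_j$ extends. So $F_j$ is unobstructed.

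Suppose that $A$ and $\cP$ have been lifted to $W/p^i$, and lift $A$ arbitrarily to $W/p^{i+1}$. The obstruction of $\cP$ is killed by the three functionals $o_{j\delta}$, whose common kernel is $H^1(A,\Omega^1)$. By Proposition \ref{prop:hh} we can remove it by changing the lift of $A$. So the triple lifts to $W$.

Now let $B$ be supersingular. Since $\Ext^1(\cP,\cP)=0$, the deformations of the triple are prorepresented by a quotient $R$ of the deformation ring $W[[t_1,\dots,t_8]]$ of $(A,B)$. Its ideal has at most $\dim\Ext^2(\cP,\cP)=7$ generators, so $\dim R\ge2$. If $R[1/p]\ne0$ we are done. Otherwise $\dim R/p\ge2$. The first order deformations of $A$ inject into $\HH^2(X)$, so $\Spec R/p$ embeds into the polarized deformation space of $B$. By \ref{par:ns} it has a point at which $B$ is not supersingular. The first case applies to that point.
\end{proof}

\begin{proposition}\label{prop:modify}
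After composing $\Phi$ on both sides with twists by line bundles and with equivalences from Theorem \ref{thm:part1} or their inverses, all defined over $k$, the kernel has rank prime to $p$.
\end{proposition}

\begin{proof}
Factor a polarization of $A$ over $k$ as $A\xrightarrow{\kappa}A'\xrightarrow{\lambda}A^\vee$, where $e=\deg\kappa$ is a power of $p$ and $e'=\deg\lambda$ is prime to $p$. Choose integers with $ae-n^2e'c=1$. Then
\[
\begin{pmatrix}a\kappa&n^2e'\lambda^{-1}\\c\lambda^\vee&e(\kappa^\vee)^{-1}\end{pmatrix}\colon A\times A^\vee\to A'\times A'^\vee
\]
is symplectic, and its upper right entry has degree prime to $p$. Theorem \ref{thm:part1} therefore gives an equivalence $\Psi_A\colon\Db(\Kum^m(A'))\to\Db(X)$ whose kernel has rank prime to $p$. In the same way we get $\Psi_B\colon\Db(Y)\to\Db(\Kum^m(B'))$. For line bundles $L,M$ over $k$ put
\[
\Phi_{L,M}=\Psi_B\circ(M\otimes-)\circ\Phi\circ(L\otimes-)\circ\Psi_A .
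\]
Put $w=\Psi_B^{-1}(\beta)$, and write the $\alpha$-coordinate of $\Psi_A^{-1}(-)$ as $(v,-)$ with $v\in\HH^2(X)$. By Lemma \ref{lem:rank}, both $v$ and $w$ have nonzero $\alpha$-coordinate. By the same lemma, $\Phi_{L,M}$ has rank prime to $p$ if and only if $(e^{\pm L}v,\Phi^{-1}e^{\pm M}w)\ne0$.

Call an abelian surface \emph{exceptional} if $c_1$ vanishes on the Galois invariant part of its N\'eron--Severi group. The span of the $e^Lv$ contains $v$, $\beta$, $\delta$ and all $c_1(L)$. If neither surface is exceptional, then this span and that of the $e^Mw$ have dimension at least $4$. They cannot be orthogonal in dimension $7$, and we are done.

By \ref{par:ns}, an exceptional surface is supersingular, and its Galois invariant N\'eron--Severi group has rank at most $2$. In particular there are no exceptional surfaces over $\kb$. So over $\kb$ every equivalence is composed of twists and of equivalences of rank prime to $p$.

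Fix $\ell\ne p$, and define $V_X$, $V_Y$ and $\theta$ in $\ell$-adic cohomology as in \ref{par:llv}. By Proposition \ref{prop:lift} and \ref{par:g}, every equivalence now yields an isometry $g$ with $\Phi^H\theta(v)=\pm\theta(gv)$, and \eqref{eq:rank} holds. The isometry is unique up to sign. For an equivalence over $k$ it is Galois equivariant, because Galois acts with determinant $1$ on these odd-dimensional spaces.

Let $g,g_A,g_B$ belong to $\Phi,\Psi_A,\Psi_B$. Consider the six Galois invariant vectors $ge^{j\delta}g_A\beta$ and $e^{j\delta}g_B^{-1}\beta$ with $j=0,1,2$. By \eqref{eq:rank} their pairings are algebraic numbers; fix a place above $p$. Each triple has Gram matrix $\bigl(nr^2(i-j)^2\bigr)$ for some unit $r$, with unit determinant $8n^3r^6$. Suppose that all $\Phi_{L,M}$ have rank divisible by $p$. Then the pairings between the two triples lie in the maximal ideal, so the six vectors are independent. But for an exceptional surface the invariants in $V_X\simeq V_Y$ have dimension at most $3+2$, a contradiction.
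\end{proof}

\section{From derived equivalences to symplectic isomorphisms}\label{sec:converse}

In this section we combine the local statements of \S\ref{sec:lattice} and keep track of the Galois action.

\begin{theorem}[Main Theorem \ref{thm:main}, Part 2]\label{thm:part2}
If $n\ge3$ and $n!$ is invertible in $k$, then \textup{(b)} implies \textup{(a)}.
\end{theorem}

\begin{proof}
We may assume that $k$ is finitely generated. In characteristic zero, embed $\kb$ into $\CC$. In characteristic $p$, we may assume by Lemma \ref{lem:norm} and Proposition \ref{prop:modify} that the kernel has rank prime to $p$, and we lift the triple to $\CC$ by Proposition \ref{prop:lift}. In both cases we get complex abelian surfaces $\tilde A,\tilde B$ and an element $g\in\Spin(V)(\Q)$ as in \ref{par:g}. It conjugates the Hodge circle of $\tilde A$ to that of $\tilde B$.

Fix a prime $\ell_0$ invertible in $k$. Identify the $\ell_0$-adic cohomology of the complex varieties with that of the varieties over $\kb$. For $\tau\in\operatorname{Aut}(\kb/k)$ choose a square root $\chi^{1/2}$ of the value of the cyclotomic character, and let $\tau$ act on $H^j$ through $\chi^{j/2}\tau$. This is a ring automorphism which fixes the classes of cycles over $k$, so it commutes with $\Phi^H$. On $H^1(A)$ it is an element $\tau_A\in\SL_4(\bar\Q_{\ell_0})$. By \eqref{eq:h3} it acts as $\tau_A$ on $H^2$ and $H^3$ of $\Kum^m(A)$, hence on $OH$. The same holds for $B$, so $g\tau_A=\tau_Bg$.

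Let $N\subset V$ be the rational subspace fixed by the Hodge circle of $\tilde B$ and by all $\tau_B$. It contains $g\delta$. It is the sum of $\langle\alpha,\beta,\delta\rangle$ and a subspace of $\NS(\tilde B)_\Q$ containing an ample class. So it is nondegenerate by the Hodge index theorem, and $N_0=N\cap\delta^\perp$ is isotropic of dimension at least $3$. The group $\Spin(N)$ commutes with the Hodge circle and with all $\tau_B$.

By Witt's theorem there is $h\in\Spin(N)(\Q)$ with $hg\delta=\delta$; the spinor norm is corrected in the plane $\langle\alpha,\beta\rangle$. By Theorem \ref{thm:local}, for every prime $\ell$ the open set
\[
\{h'\in\Spin(N_0)(\Q_\ell)\mid h'hg\in U_\ell\}
\]
is non-empty. This includes $\ell=p$, since we work with singular cohomology. For almost all $\ell$ the set contains the integral points. By strong approximation \cite[Thm.~7.12]{PR94}, some $h'\in\Spin(N_0)(\Q)$ lies in all these sets. Then $u=h'hg$ lies in $\Spin(\Lambda)$, intertwines the Hodge circles and the Galois actions, and fixes the line of $\beta$ modulo every $\ell\mid n$.

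By triality, $\Spin(\Lambda)$ is the spin group of
\[
H_1(\tilde A\times\tilde A^\vee,\Z)=H_1(\tilde A,\Z)\oplus H^1(\tilde A,\Z).
\]
Here $\Lambda=H^{\mathrm{even}}(\tilde A,\Z)$ is a half-spin representation, and $\beta$ is the pure spinor of $H_1(\tilde A^\vee,\Z)$. The isometries respecting the complex structures are the symplectic isomorphisms \cite{GLO01,Mar23}. So $u$ defines a symplectic isomorphism $\tilde A\times\tilde A^\vee\to\tilde B\times\tilde B^\vee$ which maps $\tilde A^\vee[\ell]$ onto $\tilde B^\vee[\ell]$ for all $\ell\mid n$. Hence its component $f_4$ has degree prime to $n$.

This isomorphism specializes to a symplectic isomorphism $f$ over $\kb$ with the same property. Since $u\tau_A=\tau_Bu$, the map $f$ commutes with $\operatorname{Aut}(\kb/k)$ on $\ell_0$-adic Tate modules. The scheme of homomorphisms between abelian varieties over $k$ is \'etale, so $f$ is defined over $k$.
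\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nec}]
The required isogeny is $f_4^\vee\colon B\to A$. If $\End_k(A)=\Z$, then $\Hom_k(A,A^\vee)$ is generated by a polarization, so every $k$-isogeny $A\to A^\vee$ is symmetric.
\end{proof}

\end{document}
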